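\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{The Lukacs theorem on symmetric cones without a quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be independent random variables in an irreducible symmetric cone. We determine when the two real statistics $\det X/\det(X+Y)$ and $\det Y/\det(X+Y)$ are jointly independent of $X+Y$. Under a non-degeneracy condition, and with no assumptions on densities, moments or invariance, this happens if and only if $X$, $Y$ and $X+Y$ are mixtures, over Jordan frames, of Riesz distributions with a common scale. The identically distributed solutions are exactly the Riesz distributions. In general there are solutions depending on an arbitrary holomorphic function, and one ratio does not suffice.
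\end{abstract}
\maketitle

\section{Introduction}
According to \citet{Lukacs1955}, \textit{two independent, positive, non-constant random variables whose ratio is independent of their sum are gamma distributed with a common scale}.

The extensions of this theorem to positive definite matrices and to symmetric cones begin by choosing a matrix substitute for the ratio. One fixes a division algorithm $g$, puts $V=X+Y$, and requires that $U=g(V)X$ be independent of $V$. \citet{OlRu1962} and \citet{CaLe1996} obtained the Wishart law when $U$ has an invariant distribution. \citet{BW2002} replaced invariance by smooth positive densities, for the symmetric square root. \citet{HaLaZi2008} found that the Cholesky algorithm leads to the larger Riesz family. \citet{Kolo2016} treated all homogeneous differentiable algorithms, for continuous positive densities. He asked whether invariance and densities can be dropped together, and whether any algorithm produces laws other than the Riesz ones. There are also characterizations by matrix-valued regressions \citep{LeMa1998,LeWe2011}. In related matrix problems, density assumptions are still the rule; see \citet{LPW2026}.

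All quotients $U$ have the same eigenvalues, namely the roots of $\det(X-\lambda V)=0$. They are the part of the ratio that involves no choice, and the invariant tests of multivariate analysis are functions of them. We prove a Lukacs theorem which uses only two functions of these eigenvalues, the Wilks ratios
\[
\Lambda_1=\frac{\det X}{\det V},\qquad \Lambda_2=\frac{\det Y}{\det V}.
\]
For independent $X,Y$ in an irreducible symmetric cone of rank $r$, our hypotheses are:
\begin{itemize}
\item[(L)] the pair $(\Lambda_1,\Lambda_2)$ is independent of $V$;
\item[(N)] no non-zero polynomial of degree at most $r$ vanishes at $X$ almost surely.
\end{itemize}
For $r=1$, (N) says that $X$ is not constant. Some such condition is needed, since diagonal matrices with independent gamma entries satisfy (L).

Our main result (Theorems \ref{direct} and \ref{main}) is that \textit{under} (N), \textit{property} (L) \textit{holds if and only if $X$, $Y$ and $X+Y$ are mixtures, over Jordan frames, of Riesz laws with a common scale}. Thus two real statistics, in any dimension, force analytic densities of an explicit form. We also prove that \textit{identically distributed $X,Y$ satisfying} (N) \textit{have property} (L) \textit{if and only if they are Riesz distributed} (Theorem \ref{iid}). No Jordan frame appears in this hypothesis: it is produced by the proof.

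The general statement cannot be reduced to Riesz laws. Theorem \ref{holo} attaches to each bounded holomorphic map from a half-plane to a quadrant a pair of real random matrices for which all the eigenvalues are independent of the sum and have the same law as in the Wishart case. Remark \ref{one} shows that one Wilks ratio is not enough. The two questions of \citet{Kolo2016} are answered, for laws on the open cone satisfying (N), in Corollary \ref{quot}. We do not treat laws on the boundary of the cone, and we do not parametrize all pairs of mixtures whose sum is again a mixture.

Section \ref{prel} collects the facts that we use. In Section \ref{funeq} we solve a functional equation for the moments of the determinant and a differential equation for generalized power functions. Section \ref{secL} contains the characterizations and the examples.

\section{Preliminaries}\label{prel}
Our reference for symmetric cones is \citet{FaKo1994}. Let $\En$ be a simple Euclidean Jordan algebra of dimension $n$, rank $r$ and Peirce constant $d$, with unit $e$, inner product $\scalar{x,y}=\tr(xy)$ and open cone $\Omega$. We write $\PP$ for the quadratic representation and $\Tr$ for the trace of an endomorphism. The differential of $x\mapsto x^{-1}$ is $-\PP(x^{-1})$, and
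\begin{equation}\label{ddet}
{\det}'(x)=(\det x)\,x^{-1},\qquad {\det}''(x)=(\det x)\left(x^{-1}\otimes x^{-1}-\PP(x^{-1})\right).
\end{equation}
Let $G$ be the identity component of the linear automorphism group of $\Omega$, and $K$ the stabilizer of $e$. The Lie algebra of $G$ splits as $\mf g=\mf k\oplus\mf p$ into skew and symmetric endomorphisms. A \emph{division algorithm} is a Borel map $g\colon\Omega\to G$ with $g(v)v=e$.

A Jordan frame determines principal minors $\Delta_1,\dots,\Delta_r$, generalized power functions
\[
\Delta_s=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}\Delta_r^{s_r},\qquad s\in\RR^r,
\]
and a triangular group $\TT$. This group is simply transitive on $\Omega$ and is the factor $AN$ of an Iwasawa decomposition of $G$. Its positive continuous characters are the maps $t\mapsto\Delta_s(te)$. The group $K$ is transitive on frames, so the functions $\Delta_s(k\,\cdot)$, $k\in K$, are the generalized powers of all frames. For real $a$ we write $s+a=(s_1+a,\dots,s_r+a)$.

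Put $\lambda_j=s_j-(j-1)d/2$, and call $s$ \emph{admissible} if all $\lambda_j$ are positive. Exactly for such $s$ the following integral converges:
\begin{equation}\label{lap}
\int_\Omega e^{-\scalar{\eta,x}}\Delta_{s-n/r}(x)\,dx=\Gamma_\Omega(s)\Delta_s(\eta^{-1}),\qquad\eta\in\Omega,
\end{equation}
where $\Gamma_\Omega(s)=(2\pi)^{(n-r)/2}\prod_j\Gamma(\lambda_j)$. For admissible $s$ and $\sigma\in\Omega$, the \emph{Riesz law} $R_{s,\sigma}$ has density proportional to $\Delta_{s-n/r}(x)e^{-\scalar{\sigma,x}}$. It is a Wishart law if $s_1=\dots=s_r$. By a \emph{Riesz mixture with scale $\sigma$} we mean a probability law with density
\begin{equation}\label{mix}
e^{-\scalar{\sigma,x}}\int_K\Delta_{s-n/r}(kx)\,m(dk),\qquad x\in\Omega,
\end{equation}
where $s$ is admissible and $m$ is a finite positive measure on $K$. Only the frame is randomized; $s$ and $\sigma$ are fixed.

We use three classical theorems.
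\begin{itemize}
\item[(A)] \emph{Each $G$-invariant differential operator on $\Omega$ multiplies $\eta\mapsto\Delta_s(\eta^{-1})$ by a symmetric polynomial in $\lambda_1,\dots,\lambda_r$. This defines an algebra isomorphism onto the symmetric polynomials.} This is the Harish-Chandra isomorphism; see \citet[Chapter XIV]{FaKo1994}.
\item[(B)] \emph{A positive eigenfunction of all these operators has the form $\int_K\Delta_s(k\eta^{-1})\,m(dk)$, with $s\in\RR^r$ and $m$ a finite positive measure} \citep{Fu1965,Ka1965}. The theorem is usually stated for semisimple groups. It applies because the Euler operator is invariant, so the function is homogeneous and can be restricted to $\{\det=1\}$.
\item[(C)] \emph{A solvable subalgebra of $\mf g$ whose elements have real eigenvalues lies in the Lie algebra of the triangular group of some frame.} This is the conjugacy of maximal connected triangular subgroups \citep{Mo1961,Vi1961}, combined with $G=K\TT$.
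\end{itemize}

Let $D=\det(-\partial/\partial\eta)$, so that $De^{-\scalar{\eta,x}}=(\det x)e^{-\scalar{\eta,x}}$. The operators
\[
D_a=(\det\eta)^{a+1}\,D\,(\det\eta)^{-a}
\]
are invariant. Formula \eqref{lap} gives, first for admissible $s$ and then for all $s$,
\begin{equation}\label{eig}
D_a\,\Delta_s(\eta^{-1})=\prod_{j=1}^r(a+\lambda_j)\;\Delta_s(\eta^{-1}).
\end{equation}
The coefficients of this polynomial in $a$ are the elementary symmetric functions of the $\lambda_j$. By (A), the operators $D_a$, $a\ge0$, generate all invariant differential operators.

\section{Functional equations}\label{funeq}

\subsection{Moments of the determinant}
For a random variable $Z$ in $\Omega$, $a\geq0$ and $\theta\in\Omega$, put
\[
L_Z(a,\theta)=\Ex\,(\det Z)^ae^{-\scalar{\theta,Z}},\qquad L_Z(\theta)=L_Z(0,\theta),\qquad m_Z=-\nabla\log L_Z.
\]
These quantities are finite and real analytic in $\theta$. The vector $m_Z(\theta)\in\Omega$ is the mean of $Z$ after its law is reweighted by $e^{-\scalar{\theta,Z}}$.

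Throughout this subsection, $X$ and $Y$ are independent, take values in $\Omega$ and satisfy (L) and (N). The letter $Z$ stands for any of $X,Y,V$, and $c(a,b)=\Ex\,\Lambda_1^a\Lambda_2^b$.

\begin{lemma}\label{pex}
There are an analytic convex function $\kappa$ on $\Omega$, with $-\nabla\kappa\in\bar\Omega$, and positive numbers $C_Z(a)$ such that
\begin{equation}\label{scale}
L_Z(a,\theta)=C_Z(a)L_Z(\theta)e^{a\kappa(\theta)},\qquad c(a,b)=\frac{C_X(a)C_Y(b)}{C_V(a+b)}.
\end{equation}
The function $\pi_Z(a)=C_Z(a+1)/C_Z(a)$ is a polynomial of degree at most $r$, and
\begin{equation}\label{BS}
D\left(L_Ze^{a\kappa}\right)=\pi_Z(a)\,L_Ze^{(a+1)\kappa},\qquad a\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Property (L) gives $L_X(a,\theta)L_Y(b,\theta)=c(a,b)L_V(a+b,\theta)$. For fixed $\theta$, the continuous functions
\[
F_Z(a)=\log\frac{L_Z(a,\theta)L_Z(e)}{L_Z(\theta)L_Z(a,e)}
\]
therefore satisfy the Pexider equation $F_X(a)+F_Y(b)=F_V(a+b)$. They vanish at $0$, so all three equal $a\kappa(\theta)$ for some $\kappa(\theta)$. This proves \eqref{scale} and the analyticity of $\kappa$.

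The function $\log L_Z(a,\cdot)$ is convex, with gradient in $-\Omega$. Dividing by $a$ and letting $a\to\infty$ gives the other properties of $\kappa$. Equation \eqref{BS} is the identity $DL_Z(a,\cdot)=L_Z(a+1,\cdot)$. Its left side, divided by $e^{a\kappa}$, is a polynomial in $a$ of degree at most $r$.
\end{proof}

\begin{lemma}\label{deg}
The polynomial $\pi_V$ has degree $r$.
\end{lemma}
\begin{proof}
Let $\alpha\in(0,1]$ be the essential supremum of $\Lambda_2$. We first show that $\alpha=1$.

Let $\mathrm P_b$ be the probability whose density with respect to the original one is proportional to
\[
(\det Y)^be^{-\tr V}=\Lambda_2^b(\det V)^be^{-\tr V}.
\]
Under $\mathrm P_b$, the variables $X$ and $Y$ are independent. The law $\mu$ of $X$ does not depend on $b$ and is equivalent to its original law. By (L), the law of $\Lambda_2$ is its original law reweighted by $\Lambda_2^b$. Hence $\Lambda_2\to\alpha$ in $\mathrm P_b$-probability as $b\to\infty$.

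We have $1/\Lambda_2=q(Y^{-1},X)$, where
\[
q(w,x)=\det\left(e+\PP(w^{1/2})x\right)\geq1+\scalar{w,x},\qquad w,x\in\bar\Omega.
\]
By Fubini's theorem there are points $w_b\in\Omega$ such that $q(w_b,\cdot)\to1/\alpha$ in $\mu$-measure. Along a subsequence the convergence holds almost everywhere. The inequality above, used at one point $x\in\Omega$ of convergence, shows that this subsequence of $(w_b)$ is bounded. A limit point $w\in\bar\Omega$ satisfies $q(w,X)=1/\alpha$ almost surely. If $w\ne0$, then $q(w,\cdot)$ is a non-constant polynomial of degree at most $r$, contrary to (N). So $w=0$ and $\alpha=1$.

The rational function $\pi_Y(b)/\pi_V(b)=c(0,b+1)/c(0,b)$ is the mean of $\Lambda_2$ under $\mathrm P_b$. It is positive and tends to $1$, so it equals $1+O(1/b)$. Multiplying its values at $b,\dots,2b-1$, we find $\delta>0$ such that
\[
c(0,2b)\ge\delta\,c(0,b)\qquad\text{for all integers }b\geq1.
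\]
Let $u_i\in(0,1)$ be the eigenvalues of $\PP(V^{-1/2})X$. Then $\Lambda_1=\prod u_i$ and $\Lambda_2=\prod(1-u_i)$. Each $u_i$ is at most $1-\Lambda_2$, so $\Lambda_1\Lambda_2^b\le(1-\Lambda_2)^r\Lambda_2^b\le(r/b)^r$. Consequently
\[
\frac{\pi_X(0)}{\pi_V(2b)}=\frac{c(1,2b)}{c(0,2b)}\le\left(\frac rb\right)^r\frac{c(0,b)}{c(0,2b)}\le\frac1\delta\left(\frac rb\right)^r.
\]
Thus $\pi_V$ has degree at least $r$.
\end{proof}

Equation \eqref{BS} is an identity of Bernstein--Sato type in which $\kappa$ is unknown. We determine $\kappa$ from the two highest coefficients in $a$.

\begin{theorem}\label{kappa}
There exist $\sigma\in\Omega$ and $\beta>0$ such that $e^{-\kappa(\theta)}=\beta\det(\theta+\sigma)$. Moreover, for $Z=X,Y,V$, the function
\[
f_Z(\eta)=\Ex\,e^{\scalar{\sigma-\eta,Z}}
\]
is finite on $\Omega$ and satisfies $D_af_Z=\beta^{-1}\pi_Z(a)f_Z$ for all $a\ge0$.
\end{theorem}
\begin{proof}
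\emph{Step 1: the two highest coefficients.} Put $x=-\nabla\kappa$ and $\Sigma=\nabla^2\kappa\geq0$. By Leibniz's rule, \eqref{BS} reads
\[
\pi_Z(a)e^\kappa=a^r\det x+a^{r-1}\Big(\scalar{{\det}'(x),m_Z}+\tfrac12\Tr\big({\det}''(x)\Sigma\big)\Big)+\cdots,
\]
where the dots stand for lower powers of $a$. Lemma \ref{deg} gives $\det x=\beta e^\kappa$ with $\beta>0$. In particular $x(\theta)\in\Omega$.

Put $\xi=x^{-1}$. The differential of $\theta\mapsto\xi(\theta)$ is $J=\PP(\xi)\Sigma$. Differentiating $\log\det x=\kappa+\log\beta$ gives $\Sigma\xi=x$, and hence
\begin{equation}\label{Jxi}
J\xi=\xi.
\end{equation}
By \eqref{ddet}, the coefficient of $a^{r-1}$ shows that $\scalar{\xi,m_Z}+\frac12(r-\Tr J)$ is constant for each $Z$. Since $m_V=m_X+m_Y$, it follows that
\begin{equation}\label{const}
\Tr J\quad\text{and}\quad p_Z:=\scalar{\xi,m_Z}\quad\text{are constant on }\Omega.
\end{equation}

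\emph{Step 2: $J$ is a projection.} By \eqref{Jxi}, we have $\dot\xi=\xi$ along the integral curves of the vector field $\xi$. The curve starting at $\theta$ is therefore $\tau\mapsto\theta+(e^\tau-1)\xi(\theta)$. It remains in $\Omega$ for all $\tau\ge0$. Using \eqref{const} for the second identity, we get for $t\ge0$
\begin{equation}\label{ray}
\xi\big(\theta+t\xi(\theta)\big)=(1+t)\xi(\theta),\qquad L_Z\big(\theta+t\xi(\theta)\big)=(1+t)^{-p_Z}L_Z(\theta).
\end{equation}
Differentiating the first identity in $\theta$ gives
\[
J\big(\theta+t\xi(\theta)\big)\big(I+tJ(\theta)\big)=(1+t)J(\theta).
\]
The operator $J(\theta)$ is similar to a positive semidefinite one. Let $j_1,\dots,j_n\ge0$ be its eigenvalues. By \eqref{const}, the sum $\sum_i(1+t)j_i/(1+tj_i)$ does not depend on $t$. Its first two derivatives at $0$ give
\[
\sum_i j_i(1-j_i)=\sum_i j_i^2(1-j_i)=0.
\]
Hence $\sum_i j_i(1-j_i)^2=0$, and $J$ is a projection. In particular $\Sigma$ has constant rank, equal to $\Tr J$.

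\emph{Step 3: $J$ is the identity.} Let $y\in\ker J(\theta)=\ker\Sigma(\theta)$. Differentiating the logarithm of the second identity in \eqref{ray} in the direction $y$ gives
\[
\scalar{m_X(\theta+t\xi(\theta)),y}=\scalar{m_X(\theta),y}.
\]
The vector $m_X(\theta+t\xi(\theta))$ lies in $\Omega$, and its inner product with $\xi(\theta)\in\Omega$ is $p_X/(1+t)$. So it tends to $0$ as $t\to\infty$. Thus
\begin{equation}\label{perp}
m_X(\theta)\perp\ker\Sigma(\theta)\qquad\text{for every }\theta\in\Omega.
\end{equation}

We now use a classical observation on gradient maps of constant rank \citep{HaNi1959}. Locally, $\theta\mapsto x(\theta)$ is a submersion onto a submanifold. Since $\Sigma$ is symmetric, $\ker\Sigma(\theta)$ is the normal space of this submanifold at $x(\theta)$. The tangent space of a local fibre is therefore the same at all of its points, and the fibre is open in an affine subspace.

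It follows that $y\in\ker\Sigma(\theta+\tau y)$ for small $\tau$. By \eqref{perp}, $\scalar{m_X(\theta+\tau y),y}=0$ for such $\tau$. The derivative at $\tau=0$ is minus the variance of $\scalar{y,X}$ under an equivalent probability. So $\scalar{y,X}$ is almost surely constant, and (N) gives $y=0$.

Hence $J=I$ and $\xi(\theta)=\theta+\sigma$ for some $\sigma\in\bar\Omega$. This gives $e^{-\kappa(\theta)}=\beta\det(\theta+\sigma)$.

\emph{Step 4: conclusion.} Under the law reweighted by $e^{-\scalar{\theta,X}}$, the positive variable $\det(\theta+\sigma)\det X$ has Mellin transform $\beta^{-a}C_X(a)$, $a\ge0$. Its law therefore does not depend on $\theta$. As $\theta\to0$, this law converges to the original law of $\det\sigma\det X$. So $\det\sigma\neq0$, that is, $\sigma\in\Omega$.

The function $f_Z$ is the Laplace transform of the measure $\nu_Z(dz)=e^{\scalar{\sigma,z}}\mathrm P(Z\in dz)$. By \eqref{ray}, $f_Z(\tau\eta)=\tau^{-p_Z}f_Z(\eta)$ for $\eta\in\sigma+\Omega$ and $\tau\ge1$. By uniqueness of Laplace transforms, the dilation by $\tau$ maps $\nu_Z$ to $\tau^{-p_Z}\nu_Z$. So the same identity holds for all $\eta\in\Omega$. As $\tau\eta\in\sigma+\Omega$ for large $\tau$, the function $f_Z$ is finite on $\Omega$. The equation for $D_af_Z$ is \eqref{BS} on $\sigma+\Omega$, and it extends to $\Omega$ by analyticity.
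\end{proof}

In statistical terms, $\det(\theta+\sigma)\det Z$ is a pivot in the exponential family generated by $Z$. The opposite problem, in which the Wishart family is given and the polynomial is unknown, is studied by \citet{Ta2026}.

\subsection{A differential equation for generalized power functions}
The invariant form $B(A,A')=\Tr(AA')$ on $\mf g$ is positive definite on $\mf p$, and $\mf p$ is orthogonal to $\mf k$. It defines a $G$-invariant Riemannian metric on $\Omega=G/K$, for which $x\mapsto x^{-1}$ is an isometry. Let $\mathcal L$ be the Laplace--Beltrami operator of this metric.

The next theorem will produce the Jordan frame. The level sets of the functions in its conclusion are homogeneous foliations of the kind studied by \citet{BeTa2003}. Here homogeneity is not assumed. The first step of the proof is the standard Riccati comparison along a complete geodesic.

\begin{theorem}\label{eik}
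Let $u$ be a smooth function on $\Omega$ such that $\|\operatorname{grad}u\|$ and $\mathcal Lu$ are constant. Then $u=u(e)+\log\Delta_s$ for some Jordan frame and some $s\in\RR^r$.
\end{theorem}
\begin{proof}
Lift $u$ to $G$. For $A\in\mf g$ write $\partial_A\phi(g)=\frac d{dt}\phi(g\exp tA)|_{t=0}$. Define $M\colon G\to\mf p$ and $S\colon G\to\operatorname{End}\mf p$ by
\[
B(M,A)=\partial_Au\quad(A\in\mf g),\qquad SA=\partial_AM\quad(A\in\mf p).
\]
The operator $S$ is symmetric, because $[\mf p,\mf p]\subset\mf k$. For $k\in K$ we have $M(gk)=\Ad(k^{-1})M(g)$, so $\partial_AM=[M,A]$ for $A\in\mf k$. By assumption, $B(M,M)$ and $\Tr S$ are constant. Let $T\ge0$ be the square root of $(\ad M)^2|_{\mf p}$.

\emph{Step 1: $S^2=T^2$ and $ST=TS$.} Since $B(M,M)$ is constant, $SM=0$. Hence $M$ and $T$ are constant along each curve $t\mapsto g\exp(tN)$, where $N=M(g)$. Differentiating $SM=0$ gives $(\partial_AS)M=-S^2A$ for $A\in\mf p$. On such a curve, the identity $\partial_N\partial_AM=\partial_A\partial_NM+\partial_{[N,A]}M$ therefore becomes
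\[
\dot S=T^2-S^2,\qquad t\in\RR.
\]
In particular $\Tr(T^2-S^2)=0$.

The solution of $\dot\Phi=S\Phi$, $\Phi(0)=I$, is invertible for all $t$ and satisfies $\ddot\Phi=T^2\Phi$. Thus
\[
\Phi(t)=\frac{\sinh tT}{T}\,\big(T\coth tT+S(0)\big),\qquad t\neq0,
\]
with the functions of $T$ extended continuously to the eigenvalue $0$. The symmetric operator in parentheses is invertible for all $t>0$ and positive for small $t>0$. So it is positive for all $t>0$, and $t\to\infty$ gives $T+S(0)\ge0$. Negative $t$ give $T-S(0)\ge0$.

These two positive semidefinite operators satisfy $\Tr\,(T+S)(T-S)=0$, so their product is zero. Its symmetric and skew parts give the claim.

\emph{Step 2: a submanifold of $G$.} Let $q$ be a $K$-invariant polynomial on $\mf p$. Its gradient at $M$ commutes with $M$, so it lies in $\ker T=\ker S$. Hence $q(M)$ is constant on $G$. Such polynomials separate $K$-orbits, so $M$ takes values in one orbit. By equivariance it is a submersion onto that orbit. Let $M_0$ be its value at the identity. Then
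\[
Q=\{g\in G\colon M(g)=M_0\}
\]
is a closed submanifold. Its tangent space at $g$, translated to the identity, is
\[
\mf q(g)=\{A\in\mf g\colon S(g)A_{\mf p}+[M_0,A_{\mf k}]=0\}.
\]

Let $\mf g=\bigoplus_{\alpha\in\RR}\mf g_\alpha$ be the eigenspace decomposition of $\ad M_0$. Then $\dim\mf q=\dim\mf p+\dim(\mf k\cap\mf g_0)$, and $\mf g_0\subset\mf q$ by Step 1.

For $\alpha\ne0$, the map $A\mapsto A_{\mf p}$ is a bijection from $\mf g_\alpha$ onto $\ker(T-|\alpha|)$, and $[M_0,A_{\mf k}]=\alpha A_{\mf p}$. It therefore maps $\mf q_\alpha:=\mf q\cap\mf g_\alpha$ onto $\ker(S+\alpha)$. By Step 1 the $\mf q_\alpha$ are smooth vector bundles on each component of $Q$, and counting dimensions gives
\[
\mf q=\mf g_0\oplus\mf v,\qquad \mf v:=\bigoplus_{\alpha\ne0}\mf q_\alpha,\qquad\dim\mf q_\alpha+\dim\mf q_{-\alpha}=\dim\mf g_\alpha.
\]
For $A\in\mf g_\alpha$ and $A'\in\mf g_{-\alpha}$, invariance of $B$ gives $B(A,A')=2B(A_{\mf p},A'_{\mf p})$. Since $S$ is symmetric, $\mf q_\alpha$ is orthogonal to $\mf q_{-\alpha}$. By dimension, it is the whole annihilator of $\mf q_{-\alpha}$ in $\mf g_\alpha$. In particular $B(\mf v,\mf v)=0$.

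For $C\in\mf g_0$, the left-invariant field $C$ is tangent to $Q$. So $Q\exp C=Q$, and
\begin{equation}\label{equiv}
\mf v(g\exp C)=\Ad(\exp(-C))\,\mf v(g).
\end{equation}

\emph{Step 3: brackets.} Let $A,A'$ be local sections of $\mf q_\gamma$ and $\mf q_\alpha$, with $\alpha,\gamma\ne0$. Their bracket as vector fields on $Q$ is
\begin{equation}\label{br}
\partial_AA'-\partial_{A'}A+[A,A']\in\mf q.
\end{equation}
The three terms lie in $\mf g_\alpha$, $\mf g_\gamma$ and $\mf g_{\alpha+\gamma}$, and $\mf q$ is graded. So $[A,A']\in\mf q$ in all cases, and $\partial_AA'\in\mf q_\alpha$ if $\gamma\ne\alpha$.

If $\gamma=\alpha$, take a section $A''$ of $\mf q_{-\alpha}$. The case just settled gives $B(\partial_AA',A'')=-B(A',\partial_AA'')=0$. So again $\partial_AA'\in\mf q_\alpha$. Thus the map $g\mapsto\mf v(g)$, with values in a Grassmannian, has zero derivative along every section of $\mf v$.

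It then has zero derivative along the bracket \eqref{br}, whose first two terms lie in $\mf v$. Hence it has zero derivative in the direction $[A,A']$. Taking $\gamma=-\alpha$ and using \eqref{equiv}, we see that
\[
\mf s_0:=\sum_{\alpha\ne0}[\mf q_\alpha,\mf q_{-\alpha}]\subset\mf g_0
\]
normalizes $\mf v$, and hence each $\mf q_\alpha$.

\emph{Step 4: the frame.} In this step all spaces are taken at the identity of $G$. By Step 3 and the Jacobi identity, $\mf s=\mf v\oplus\mf s_0$ is a Lie algebra, generated by $\mf v$.

The form $B$ vanishes on $\mf s$. Indeed, $B(\mf v,\mf v)=B(\mf v,\mf s_0)=0$, and $B([A,A'],C)=B(A,[A',C])=0$ for $A,A'\in\mf v$ and $C\in\mf s_0$. By Cartan's criterion $\mf s$ is solvable, and so is $\mf r=\RR M_0+\mf s$. Since $[M_0,\mf v]=\mf v$, we have $\mf s\subset[\mf r,\mf r]$. By Lie's theorem, $cM_0+A$ has the same eigenvalues as $cM_0$ for all $A\in\mf s$. These eigenvalues are real.

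By (C), $\mf r$ lies in the Lie algebra $\mf t=\mf a\oplus\mf n$ of the triangular group $\TT$ of some frame. Then $M_0\in\mf t\cap\mf p=\mf a$ and $\mf v\subset\bigoplus_{\alpha\ne0}(\mf n\cap\mf g_\alpha)$. Both sides of this inclusion have dimension $\frac12(\dim\mf g-\dim\mf g_0)$, so they are equal. Thus $\mf t=(\mf t\cap\mf g_0)\oplus\mf v$, and $\mf t\cap\mf g_0$ normalizes $\mf v$.

Let $Q_0$ be the closed set of those $g\in Q$ with $\mf v(g)=\mf v$. By \eqref{equiv}, it is stable under right multiplication by $\exp(\mf t\cap\mf g_0)$. It is also stable under right multiplication by $\exp A$ for $A\in\mf v$. To see this, project $A$ orthogonally onto $\mf v(g)$, for a fixed Euclidean structure on $\mf g$, to obtain a vector field on $Q$. By Step 3, $\mf v(g)$ is constant along its integral curves. The curve starting at $g\in Q_0$ is therefore $g\exp tA$.

It follows that $\TT\subset Q$. On $\TT$, the differential of $u$ is then the left-invariant form $B(M_0,\cdot)$. So $t\mapsto u(te)-u(e)$ is a homomorphism from $\TT$ to $\RR$, and it equals $\log\Delta_s(te)$ for some $s$.
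\end{proof}

\section{The Lukacs theorem without a quotient}\label{secL}
We begin with the direct result.

\begin{theorem}\label{direct}
Let $X$ and $Y$ be independent. If $X$, $Y$ and $V=X+Y$ are Riesz mixtures with the same scale $\sigma$, then {\rm(L)} holds.
\end{theorem}
\begin{proof}
If $Z$ has density \eqref{mix}, then \eqref{lap} gives
\[
L_Z(a,\theta)=\frac{\Gamma_\Omega(s+a)}{\Gamma_\Omega(s)}\det(\theta+\sigma)^{-a}L_Z(\theta).
\]
Hence $L_X(a,\theta)L_Y(b,\theta)=c_{a,b}L_V(a+b,\theta)$ for some constants $c_{a,b}$. This says that
\[
\Ex\left[(\Lambda_1^a\Lambda_2^b-c_{a,b})(\det V)^{a+b}e^{-\scalar{\theta,V}}\right]=0,\qquad\theta\in\Omega.
\]
By uniqueness of Laplace transforms, $\Ex(\Lambda_1^a\Lambda_2^b\mid V)=c_{a,b}$ almost surely for all integers $a,b\ge0$. The ratios are bounded, so (L) follows.
\end{proof}

\begin{theorem}[The Lukacs theorem for Wilks ratios]\label{main}
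Let $X$ and $Y$ be independent random variables in an irreducible symmetric cone $\Omega$. If {\rm(L)} and {\rm(N)} hold, then $X$, $Y$ and $X+Y$ are Riesz mixtures with the same scale $\sigma\in\Omega$.
\end{theorem}
\begin{proof}
Let $Z$ be one of $X,Y,V$. By Theorem \ref{kappa}, $f_Z$ is a positive eigenfunction of every $D_a$, $a\ge0$. It is therefore an eigenfunction of all invariant differential operators. By (B),
\begin{equation}\label{rep}
f_Z(\eta)=\int_K\Delta_s(k\eta^{-1})\,m(dk)
\end{equation}
for some $s\in\RR^r$ and some finite positive measure $m$. Comparing eigenvalues with \eqref{eig}, we get
\[
\prod_j(a+\lambda_j)=\pi_Z(a)/\beta>0\qquad\text{for all }a\ge0.
\]
The $\lambda_j$ are real, so they are positive. Thus $s$ is admissible in every representation \eqref{rep}. By \eqref{lap} and uniqueness of Laplace transforms, $Z$ has density \eqref{mix}, with $m/\Gamma_\Omega(s)$ in place of $m$.
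\end{proof}

The mixing disappears when $X$ and $Y$ come from one population. The assumption $L_Y=L_X^t$ below holds if they are identically distributed. It also holds if they are the sums of two samples, of any sizes, from one law on $\bar\Omega$.

\begin{theorem}[Characterization of the Riesz distribution]\label{iid}
Let $X$ and $Y$ be independent random variables in $\Omega$. Assume {\rm(N)}, and assume that $L_Y(\theta)=L_X(\theta)^t$ on $\Omega$ for some $t>0$. The following are equivalent:
\begin{enumerate}
\item $(\Lambda_1,\Lambda_2)$ is independent of $V$;
\item the vector of ordered roots of $\det(X-\lambda V)=0$ is independent of $V$;
\item there are a Jordan frame, $\sigma\in\Omega$ and $s$, with $s$ and $ts$ admissible, such that $X\sim R_{s,\sigma}$ and $Y\sim R_{ts,\sigma}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (3), the quotient defined by the triangular group of the frame is independent of $V$ \citep[Theorem 3.1]{HaLaZi2008}. Its eigenvalues are the roots in (2). So (3) implies (2), and clearly (2) implies (1).

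Assume (1), and put $u=\log f_X$. By analyticity, $f_Y=e^{tu}$ and $f_V=e^{(1+t)u}$ on $\Omega$. As in the previous proof, $f_X$ and $f_V$ are eigenfunctions of $\mathcal L$. Thus
\[
e^{-\tau u}\mathcal Le^{\tau u}=\tau\mathcal Lu+\tau^2\|\operatorname{grad}u\|^2
\]
is constant for $\tau=1$ and for $\tau=1+t$. It follows that $\mathcal Lu$ and $\|\operatorname{grad}u\|$ are both constant.

Theorem \ref{eik}, applied to $x\mapsto u(x^{-1})$, gives a frame with $f_X(\eta)=C\Delta_s(\eta^{-1})$. Then $f_Y(\eta)=C^t\Delta_{ts}(\eta^{-1})$. These are representations of the form \eqref{rep}, so $s$ and $ts$ are admissible. Now (3) follows from \eqref{lap}.
\end{proof}

Without a relation between the two laws there are many more solutions.

\begin{remark}
Let $Y$ be Wishart with shape $q$ and scale $\sigma$, and assume (N). Then (L) holds if and only if $X$ is a Riesz mixture with scale $\sigma$, and its mixing measure is arbitrary. Indeed, by \eqref{lap}, adding $Y$ replaces $s$ by $s+q$ in \eqref{mix} and changes $m$ only by a constant factor.
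\end{remark}

It can also happen that neither law is Riesz. For a real positive definite matrix $x$ of size $r\ge2$, put
\[
z(x)=\frac{x_{12}+i\sqrt{x_{11}x_{22}-x_{12}^2}}{x_{11}}.
\]

\begin{theorem}\label{holo}
Let $\varphi$ be a bounded holomorphic map from the upper half-plane to the open first quadrant. Let $w_p,w_q$ be real Wishart densities with shapes $p,q>(r-1)/2$ and a common scale. Let $X$ and $Y$ be independent, with densities proportional to
\[
\operatorname{Re}\varphi(z(x))\,w_p(x)\qquad\text{and}\qquad\operatorname{Im}\varphi(z(x))\,w_q(x).
\]
Then the roots of $\det(X-\lambda V)=0$ are jointly independent of $V$, and they have the same law as for the pair $w_p,w_q$. If $\varphi$ is not constant, neither $X$ nor $Y$ is Riesz distributed.
\end{theorem}
\begin{proof}
Write $v=tt^\top$, with $t$ lower triangular with positive diagonal. Given $V=v$, the matrix $t^{-1}Xt^{-\top}$ has density proportional to
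\[
\rho(u)\,\operatorname{Re}\varphi\big(z(tut^\top)\big)\,\operatorname{Im}\varphi\big(z(t(I-u)t^\top)\big),\qquad0<u<I,
\]
where $\rho(u)=(\det u)^{p-n/r}\det(I-u)^{q-n/r}$.

The number $z(x)$ is a root of $x_{11}z^2-2x_{12}z+x_{22}$, and $t$ acts on the leading $2\times2$ block through its own leading block. So $z(tut^\top)$ is the image of $z(u)$ under a M\"obius automorphism of the half-plane. Hence $\varphi(z(tut^\top))=\psi(\zeta(u))$, where $\zeta=(z-i)/(z+i)$ and $\psi(\zeta)=\sum_j\psi_j\zeta^j$ is holomorphic in the unit disc and depends on $v$.

Conjugate $u$ by the rotations of the first two coordinates. This preserves $\rho(u)\,du$ and the eigenvalues, and it rotates $\zeta$. The leading blocks of $u$ and $I-u$ are diagonalized simultaneously, and $\zeta$ is real on diagonal blocks. So the pair $(\zeta(u),\zeta(I-u))$ runs uniformly through $(\varepsilon e^{i\vartheta},\varepsilon'e^{i\vartheta})$ with real $\varepsilon,\varepsilon'$. By orthogonality of the trigonometric system,
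\[
\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}\psi(\varepsilon e^{i\vartheta})\operatorname{Im}\psi(\varepsilon'e^{i\vartheta})\,d\vartheta=\operatorname{Re}\psi_0\operatorname{Im}\psi_0.
\]
This does not depend on $u$. The conditional law of the eigenvalues is thus the one induced by $\rho$, for every $v$.

Finally, a ratio of two Riesz densities, one of them Wishart, which is homogeneous of degree $0$ is a constant times a generalized power function. It is bounded only if it is constant. This proves the last assertion.
\end{proof}

\begin{remark}\label{one}
Theorem \ref{main} fails if only $\Lambda_2$ is assumed independent of $V$. For real $2\times2$ matrices put $\rho=\sqrt{\det x}$ and $\delta=2\sqrt{\det\eta}$. Hyperbolic polar coordinates give
\[
\int_\Omega F(\rho)e^{-\scalar{\eta,x}}dx=\frac{\mathrm{const}}\delta\int_0^\infty F(\rho)\,\rho\,e^{-\delta\rho}\,d\rho.
\]
Let $X$ and $Y$ be independent, with densities proportional to $(1+1/\rho)e^{\rho-\tr x}$ and $e^{\rho-\tr x}$. With $\eta=I+\theta$ we get, up to factors not depending on $\theta$,
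\[
L_X(\theta)\propto(\delta-1)^{-2},\qquad L_Y(b,\theta)\propto\delta^{-1}(\delta-1)^{-2-2b}.
\]
So $V$ has density proportional to $\rho^2e^{\rho-\tr x}$, and $L_V(b,\theta)\propto L_X(\theta)L_Y(b,\theta)$. As in Theorem \ref{direct}, $\Lambda_2$ is independent of $V$. But the density of $Y$ is not a homogeneous function times the exponential of a linear form, so $Y$ is not a Riesz mixture.
\end{remark}

We end by returning to the classical formulation, in which a whole quotient is independent of the sum.

\begin{corollary}\label{quot}
Let $X$ and $Y$ be independent random variables in $\Omega$, and assume {\rm(N)}. If $U=g(V)X$ is independent of $V$ for some division algorithm $g$, then $X$ and $Y$ have Riesz distributions with a common frame and a common scale.
\end{corollary}
\begin{proof}
We have $\Lambda_1=\det U$ and $\Lambda_2=\det(e-U)$. By Theorem \ref{main}, $X$ and $Y$ have densities $e^{-\scalar{\sigma,x}}F_i(x)$, $i=1,2$, with $F_i$ smooth, positive and homogeneous.

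Put $w(v)=g(v)^{-1}$. Given $V=v$, the density of $U$ is proportional to $F_1(w(v)u)F_2(w(v)(e-u))$. For $v$ in a set of full Lebesgue measure, these continuous functions of $u$ are proportional to each other. Replace $u$ by $\varepsilon u$, use homogeneity and let $\varepsilon\to0$. This shows that the functions $F_1\circ w(v)$ are proportional to each other. By symmetry, the same holds for $F_2$.

Let $H_i$ be the closed subgroup of those $h\in G$ for which $F_i\circ h$ is proportional to $F_i$. We have shown that $H=H_1\cap H_2$ has an orbit of full measure in $\Omega$. Its orbits are closed because $K$ is compact, so $H$ is transitive. Theorem \ref{eik} therefore applies to $\log F_i$, and $F_i$ is a multiple of a generalized power function of some frame.

It remains to find a common frame. Each $H_i$ contains the triangular group of a frame and the stabilizer of that frame in $K$, so it is parabolic. By the Bruhat decomposition, the Lie algebras of $H_1$ and $H_2$ contain a common conjugate of $\mf a$ and its centralizer. The Lie algebra of $H$ is thus the sum of this centralizer and the root spaces of a closed set $\mathcal R$ of roots. Transitivity forces $\mathcal R\cup(-\mathcal R)$ to contain every root, and a closed set with this property contains a positive system. So $H$ contains the triangular group of some frame. Both maps $t\mapsto F_i(te)/F_i(e)$ are characters of this group, which proves the claim.
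\end{proof}

\begin{thebibliography}{99}

\bibitem[Berndt and Tamaru(2003)]{BeTa2003}
J.~Berndt and H.~Tamaru. Homogeneous codimension one foliations on noncompact symmetric spaces. \emph{J. Differential Geom.}, 63:1--40, 2003.

\bibitem[Bobecka and Weso{\l}owski(2002)]{BW2002}
K.~Bobecka and J.~Weso{\l}owski. The Lukacs--Olkin--Rubin theorem without invariance of the ``quotient''. \emph{Studia Math.}, 152:147--160, 2002.

\bibitem[Casalis and Letac(1996)]{CaLe1996}
M.~Casalis and G.~Letac. The Lukacs--Olkin--Rubin characterization of Wishart distributions on symmetric cones. \emph{Ann. Statist.}, 24:763--786, 1996.

\bibitem[Faraut and Kor\'anyi(1994)]{FaKo1994}
J.~Faraut and A.~Kor\'anyi. \emph{Analysis on symmetric cones}. Oxford University Press, 1994.

\bibitem[Furstenberg(1965)]{Fu1965}
H.~Furstenberg. Translation-invariant cones of functions on semi-simple Lie groups. \emph{Bull. Amer. Math. Soc.}, 71:271--326, 1965.

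\bibitem[Hartman and Nirenberg(1959)]{HaNi1959}
P.~Hartman and L.~Nirenberg. On spherical image maps whose Jacobians do not change sign. \emph{Amer. J. Math.}, 81:901--920, 1959.

\bibitem[Hassairi et~al.(2008)]{HaLaZi2008}
A.~Hassairi, S.~Lajmi, and R.~Zine. A characterization of the Riesz probability distribution. \emph{J. Theoret. Probab.}, 21:773--790, 2008.

\bibitem[Karpelevi\v{c}(1965)]{Ka1965}
F.~I. Karpelevi\v{c}. The geometry of geodesics and the eigenfunctions of the Beltrami--Laplace operator on symmetric spaces. \emph{Trans. Moscow Math. Soc.}, 14:51--199, 1965.

\bibitem[Ko{\l}odziejek(2016)]{Kolo2016}
B.~Ko{\l}odziejek. The Lukacs--Olkin--Rubin theorem on symmetric cones without invariance of the ``quotient''. \emph{J. Theoret. Probab.}, 29:550--568, 2016. arXiv:1403.0236.

\bibitem[Letac and Massam(1998)]{LeMa1998}
G.~Letac and H.~Massam. Quadratic and inverse regressions for Wishart distributions. \emph{Ann. Statist.}, 26:573--595, 1998.

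\bibitem[Letac et~al.(2026)]{LPW2026}
G.~Letac, M.~Piccioni, and J.~Weso{\l}owski. GIG random matrices and a Yang--Baxter extension of the Matsumoto--Yor property. arXiv:2602.12713, 2026.

\bibitem[Letac and Weso{\l}owski(2011)]{LeWe2011}
G.~Letac and J.~Weso{\l}owski. Why Jordan algebras are natural in statistics: quadratic regression implies Wishart distributions. \emph{Bull. Soc. Math. France}, 139:129--144, 2011.

\bibitem[Lukacs(1955)]{Lukacs1955}
E.~Lukacs. A characterization of the gamma distribution. \emph{Ann. Math. Statist.}, 26:319--324, 1955.

\bibitem[Mostow(1961)]{Mo1961}
G.~D. Mostow. On maximal subgroups of real Lie groups. \emph{Ann. of Math.}, 74:503--517, 1961.

\bibitem[Olkin and Rubin(1962)]{OlRu1962}
I.~Olkin and H.~Rubin. A characterization of the Wishart distribution. \emph{Ann. Math. Statist.}, 33:1272--1280, 1962.

\bibitem[Tamano(2026)]{Ta2026}
S.~Tamano. Exact ratio pivots for polynomial functions of a Gaussian covariance matrix. arXiv:2608.20223, 2026.

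\bibitem[Vinberg(1961)]{Vi1961}
E.~B. Vinberg. The Morozov--Borel theorem for real Lie groups. \emph{Dokl. Akad. Nauk SSSR}, 141:270--273, 1961.

\end{thebibliography}

\end{document}
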